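\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\def\d{\partial}
\def\un{{1\!\! 1}}
\def\r{\mathfrak{r}}
\def\s{\mathfrak{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of polynomiality]{A short proof of polynomiality for the Dubrovin--Zhang hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buryak, Posthuma and Shadrin proved that the equations, the Hamiltonians and the first Poisson bracket of the Dubrovin--Zhang hierarchy are homogeneous differential polynomials on the whole semi-simple orbit of the Givental group. We give a short proof of their theorem.

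We show that an infinitesimal Givental deformation changes the dependent variables by a differential polynomial plus a Hamiltonian vector field. The latter does not affect the bracket, and the theorem follows by counting degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we reprove the polynomiality theorem of Buryak, Posthuma and Shadrin~\cite{BPS1}. The long computation of the deformation of the Poisson bracket, which is the core of their argument, is replaced by one integration by parts.

We use the basic properties of the Givental action, the Witten--Kontsevich theorem, and classical facts about the KdV hierarchy. They are stated in Section~\ref{sec:group} and Example~\ref{ex:KdV}. No result of~\cite{BPS1} or of its sequels is assumed.

\subsection{The polynomiality problem}
Dubrovin and Zhang~\cite{DZ} obtain their hierarchy from a dispersionless one, with Poisson operator $\d_x$, by a change of dependent variables $v\mapsto w$. This change is built from the higher genus parts of a partition function $Z$, and it is not polynomial in the $x$-derivatives of $v$. They conjectured that the resulting hierarchy is polynomial nevertheless.

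The equations and the Hamiltonians are expressed through the second derivatives $\Omega_{\alpha,p;\beta,q}$ of $\hbar\log Z$, and the first bracket is given by the image $A$ of $\d_x$ under $v\mapsto w$. The theorem of~\cite{BPS1}, which is Theorem~\ref{thm:main} below, says that $\Omega_{\alpha,p;\beta,q}$ and $A$ are homogeneous differential polynomials in $w$ whenever $Z$ lies in the Givental orbit of a product of KdV tau-functions. No Euler vector field is required.

\subsection{Earlier proofs}
In~\cite{BPS1} polynomiality is transported from KdV along the orbit. The infinitesimal deformation of $A$ is found there by solving the deformed Hamilton equations for it. The answer is a sum of twelve groups of terms, and a uniqueness statement identifies it with the true deformation. The sequel~\cite{BPS2} recovers the same terms by differentiating the change of variables.

A second route goes through the equivalence with the double ramification hierarchy. Buryak and Shadrin~\cite{BS} reduced the problem to a family of tautological relations indexed by trees. Blot, Lewa\'nski and Shadrin~\cite{BLS1} derived these from a master relation, which they proved in the Gorenstein quotient, and Blot, Sauvaget and Shadrin~\cite{BSS} proved it in full by virtual localization. This route needs much more geometry, and in return it covers theories that are not semi-simple; see~\cite{BLS2} for a recent account. The second bracket of the conformal case was treated by Liu, Wang and Zhang~\cite{LWZ} and is not considered here.

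\subsection{A Hamiltonian correction to the group action}
We also move along the orbit, but we choose differently what to keep fixed. The derivative along the orbit at fixed $v$ preserves the bracket for trivial reasons, but its value on $w$ is not polynomial. We may subtract from it any Hamiltonian vector field, even one with a non-polynomial Hamiltonian, and it will still preserve the bracket. Proposition~\ref{prop:key} gives a Hamiltonian for which the corrected derivative takes polynomial values on $w$ and on all $\Omega_{\alpha,p;\beta,q}$. The deformation of $A$ is then its Lie derivative along a polynomial vector field.

This proposition is the new step. The strategy of deforming KdV, the use of negative indices, the cancellation of first derivatives in the deformation of $\Omega_{\alpha,p;\beta,q}$, and the uniqueness argument in Example~\ref{ex:KdV} come from~\cite{BPS1,BPS2}. The closest predecessor of the proposition is~\cite[\S4.2]{BPS2}, where the sign rule~\eqref{eq:rho} is used to show that the genus~$0$ part of the deformation preserves $\d_x$. Our Hamiltonian was suggested by the bilocal generators $\int h\,\d_x^{-1}h'\,dx$ built from two conserved densities, which are familiar from long-range deformations of spin chains~\cite{BBL} and from $T\bar T$-deformations. That analogy plays no role in the proofs.

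\subsection{Organization of the paper}
Section~\ref{sec:action} recalls tame partition functions and the Givental action. Section~\ref{sec:hierarchy} recalls the hierarchy and its bracket, and treats KdV. In Section~\ref{sec:deformation} we construct the corrected derivative. In Section~\ref{sec:orbit} we deduce the theorem.

\section{Partition functions and the Givental group}\label{sec:action}

\subsection{Jet coordinates and tameness}
Let $V$ have an orthonormal basis $e_1,\dots,e_s$, and let $\un=\sum_\alpha e_\alpha$. We use variables $t_{\alpha,p}$, where $1\le\alpha\le s$ and $p\geq 0$, and write
\[
q_{\alpha,p}=t_{\alpha,p}-\delta_{p,1},\qquad
\d_{\alpha,p}=\frac{\d}{\d t_{\alpha,p}},\qquad
\d_x=\sum_\alpha\d_{\alpha,0}.
\]
The letters $a,b,c,d$ stand for pairs $(\alpha,p)$. Let $\cO$ be the algebra of formal power series in $\hbar$ and the $t_{\alpha,p}$. For $f\in\cO$ put $f^{[0]}=f|_{\hbar=0}$.

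A \emph{partition function} is $Z=\exp(F/\hbar)$, where $F=\sum_{g\ge0}\hbar^gF_g\in\cO$ satisfies the string equation
\begin{equation}\label{eq:string}
\d_xF=\Lambda F+\frac12\sum_\alpha t_{\alpha,0}^2+\mathrm{const},\qquad
\Lambda=\sum_{\alpha,p}t_{\alpha,p+1}\d_{\alpha,p}.
\end{equation}
We set
\[
\Omega_{a;b}=\d_a\d_bF,\qquad w_\alpha=\d_x\d_{\alpha,0}F,\qquad v_\alpha=w_\alpha^{[0]},
\]
and $w_{\alpha,k}=\d_x^kw_\alpha$, $v_{\alpha,k}=\d_x^kv_\alpha$. By~\eqref{eq:string} and induction on $k$,
\begin{equation}\label{eq:triangular}
w_{\alpha,k}-\delta_{k,1}=t_{\alpha,k}+\Lambda^{k+1}\d_{\alpha,0}F .
\end{equation}
If $t_{\alpha,p}$ is given weight $p$, the last term contains only monomials of weight greater than $k$. So this change of variables is unitriangular, and every element of $\cO$ is uniquely a power series in $\hbar$ and the $w_{\alpha,k}-\delta_{k,1}$. The same holds for $v$. We speak of the \emph{coordinates $w$} and the \emph{coordinates $v$}.

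\begin{definition}
A partition function is \emph{tame} if, in the coordinates $v$, each $\Omega^{[0]}_{a;b}$ depends only on the $v_{\alpha,0}$, and each $F_g$ with $g\geq1$ depends only on the $v_{\alpha,k}$ with $k\le 3g-2$.
\end{definition}

These are the genus $0$ topological recursion relation and the $3g-2$ property, in their coordinate form~\cite{DW,EX,Get}.

\subsection{The group action}\label{sec:group}
The upper triangular part of the Givental Lie algebra consists of the series $\r=\sum_{\ell\ge1}\r_\ell z^\ell$ of $s\times s$ matrices with $\r_\ell^{\nu\mu}=(-1)^{\ell+1}\r_\ell^{\mu\nu}$. It acts by the operators
\begin{equation}\label{eq:r-hat}
\hat\r=\sum_{\substack{\ell\ge1,\ p\ge0\\ \mu,\nu}}\r_\ell^{\mu\nu}q_{\mu,p}\d_{\nu,p+\ell}
+\frac\hbar2\sum_{\substack{i,j\ge0\\ \mu,\nu}}(-1)^{i+1}\r_{i+j+1}^{\mu\nu}\d_{\mu,i}\d_{\nu,j}.
\end{equation}
The lower triangular part consists of the series $\s=\sum_{\ell\ge1}\s_\ell z^{-\ell}$ with the same symmetry, and acts by first order operators $\hat\s$.

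Let $Z_{KdV}$ be the partition function of the intersection numbers of $\psi$-classes on the moduli spaces of curves, and let $Z_{KdV}^{\otimes s}=\prod_\alpha Z_{KdV}(t_{\alpha,0},t_{\alpha,1},\dots)$. We need two standard facts, see~\cite{Giv,FSZ}.

\begin{itemize}
\item[(G1)] The series $e^{\hat\r}Z_{KdV}^{\otimes s}$ is a well-defined tame partition function. Each Taylor coefficient of its $F$ is a polynomial in the entries of finitely many $\r_\ell$.
\item[(G2)] The operator $e^{\hat\s}$ replaces $F(q)$ by $F(\tilde q)+W(q)$. Here $\tilde q_p=q_p+\sum_{\ell\ge1}S_\ell\, q_{p+\ell}$, where $q_p$ is the vector $(q_{\alpha,p})_\alpha$, the $S_\ell$ are constant matrices, and $W$ is a quadratic form independent of $\hbar$.
\end{itemize}

The substitution in (G2) translates $t_0$ by $-S_1\un$. If this vector is not zero, one assumes as usual that the coefficients of $F$ are analytic in $t_0$ on a connected domain containing both the old and the new base point. Group elements are taken in Birkhoff form, so the \emph{Givental orbit} of $Z_{KdV}^{\otimes s}$ consists of the partition functions $e^{\hat\s}e^{\hat\r}Z_{KdV}^{\otimes s}$; see also Remark~\ref{rem:general}.

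\section{The hierarchy of a tame partition function}\label{sec:hierarchy}

In this section $Z$ is any tame partition function.

\subsection{Variational calculus and the bracket}
Let $\cQ\subset\cO$ be the subalgebra of the series in which the coefficient of each power of $\hbar$ depends on finitely many $v_{\alpha,k}$, not necessarily polynomially. By tameness, $\d_av_\mu=\d_x\Omega^{[0]}_{a;\mu,0}$ and $F-F_0$ lie in $\cQ$. Hence $\cQ$ is stable under all $\d_a$ and contains all $\Omega_{a;b}$. Since $w_\alpha\in\cQ$ and $w=v+O(\hbar)$, the coordinates $w$ define the same subalgebra.

By an \emph{operator} we mean a sum $B=\sum_{k\ge0}B_k\d_x^k$ with $B_k\in\cQ$ that is finite modulo each power of $\hbar$. Its adjoint is $B^*=\sum_k(-\d_x)^k\circ B_k$; for matrices we also transpose. An operator can be applied to any $\chi\in\cO$, and the result is written $B(\chi)$. Derivations act on operators coefficientwise.

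For $f\in\cQ$ let $L_f$ and $M_f$ be the rows of operators
\[
L_f^\mu=\sum_k\frac{\d f}{\d v_{\mu,k}}\d_x^k,\qquad
M_f^\mu=\sum_k\frac{\d f}{\d w_{\mu,k}}\d_x^k .
\]
The variational derivatives are the columns $\delta f/\delta v=L_f^*(1)$ and $\delta f/\delta w=M_f^*(1)$. From $L_{\d_xf}=\d_x\circ L_f$ and $L_{fu}=uL_f+fL_u$ we get
\begin{equation}\label{eq:rules}
L^*_{\d_xf}=-L_f^*\circ\d_x,\qquad
\frac{\delta(fu)}{\delta v}=L_f^*(u)+L_u^*(f).
\end{equation}

For $f,u\in\cQ$ define the operators
\[
P(f,u)=L_f\circ\d_x\circ L_u^*,\qquad A^{\alpha\beta}=P(w_\alpha,w_\beta).
\]
The matrix $A$ is the Poisson operator $\d_x$ rewritten in the coordinates $w$, that is, the \emph{Dubrovin--Zhang bracket}. By the chain rule,
\begin{equation}\label{eq:chain}
P(f,u)=M_f\circ A\circ M_u^*.
\end{equation}
We say that a derivation $D$ of $\cQ$ \emph{preserves the bracket} if it commutes with $\d_x$ and
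\[
D\,P(f,u)=P(Df,u)+P(f,Du)\qquad\text{for all } f,u\in\cQ .
\]
The next lemma is the Jacobi identity for $\d_x$.

\begin{lemma}\label{lem:jacobi}
For any $G\in\cQ$, the Hamiltonian vector field
\[
X_Gf=L_f\Big(\d_x\frac{\delta G}{\delta v}\Big)
\]
preserves the bracket.
\end{lemma}

\begin{proof}
It commutes with $\d_x$ because $L_{\d_xf}=\d_x\circ L_f$. Let $H$ be the matrix with rows $L_{\delta G/\delta v_\mu}$. It is the second variation of $\int G\,dx$, so $H^*=H$. By the Leibniz rule, $L_{X_Gf}=X_G(L_f)+L_f\circ\d_x\circ H$. Therefore
\begin{multline*}
P(X_Gf,u)+P(f,X_Gu)-X_GP(f,u)\\
=L_f\circ\d_x\circ(H-H^*)\circ\d_x\circ L_u^*=0.
\end{multline*}
This is the required identity.
\end{proof}

\subsection{Hamiltonians and equations}
From now on we allow $a=(\alpha,p)$ with any $p\in\Z$. Shifts $a\pm1$ and inequalities such as $a<0$ refer to $p$. We put $\d_a=0$ for $a<0$, and
\[
\phi_{\alpha,p}=\d_{\alpha,p}F,\qquad
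\phi_{\alpha,-1-p}=(-1)^pq_{\alpha,p}\qquad(p\geq0).
\]
For all $a$ we set
\[
h_a=\d_x\phi_{a+1},\qquad \psi_a=\phi_a-\phi_a^{[0]}.
\]
The $\phi_a$ need not lie in $\cQ$, but $h_a$ and $\psi_a$ do. Note that $\psi_a=0$ for $a<0$, that $h_{\alpha,-1}=w_\alpha$ and $h_{\alpha,-2}=1$, and that $h_a=0$ for $a<-2$.

The \emph{Dubrovin--Zhang hierarchy} is the system $\d_bw_\alpha=\d_x\Omega_{\alpha,0;b}$, $b\geq0$, written in the coordinates $w$. The second formula below says that its Hamiltonian densities are the $h_b$.

\begin{lemma}\label{lem:flows}
For all $f\in\cQ$, $\chi\in\cO$ and all $b$, we have
\begin{align}
P(f,h_b^{[0]})(\chi)&=\sum_\mu L_f^\mu\Big(\d_x\big(\chi\,\d_{\mu,0}\phi_b^{[0]}\big)\Big),\label{eq:flow0}\\
P(f,h_b)(1)&=\d_bf.\label{eq:flow}
\end{align}
\end{lemma}

\begin{proof}
The functions $h_b^{[0]}$ and $\d_{\mu,0}\phi_b^{[0]}$ depend only on the $v_{\alpha,0}$. So~\eqref{eq:flow0} follows from the identity $\d h_b^{[0]}/\d v_\mu=\d_{\mu,0}\phi_b^{[0]}$. For $b<0$ this identity is clear from the definitions. For $b\geq0$ it is enough to check it where $t_{\alpha,p}=0$ for all $p\ge1$, and there the string equation gives $v_\mu=t_{\mu,0}$ and $h_b^{[0]}=\phi_b^{[0]}$.

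Since $h_b-h_b^{[0]}=\d_x\psi_{b+1}$, we have $P(f,h_b)(1)=P(f,h_b^{[0]})(1)$ by~\eqref{eq:rules}. By~\eqref{eq:flow0}, this equals $\sum_\mu L_f^\mu(\d_bv_\mu)=\d_bf$.
\end{proof}

Taking $f=w_\alpha$ and $b=(\beta,-1)$ in~\eqref{eq:flow}, we see that $A$ has no term of order zero.

\subsection{Polynomiality}
Let $\deg w_{\alpha,k}=k$. A function or an operator is \emph{$\hbar$-homogeneous of degree $m$} if, in the coordinates $w$, its coefficient of $\hbar^g\d_x^k$ is a homogeneous polynomial of degree $2g+m-k$ in the $w_{\alpha,n}$, $n\geq1$, with coefficients depending on the $w_{\alpha,0}$. A polynomial of negative degree is zero.

Thus $\d_x$ has degree $1$ and $\hbar$ has degree $-2$. Degrees add under products, compositions and application of operators to functions. They are unchanged by $B\mapsto B^*$ and by $f\mapsto M_f$.

\begin{definition}
A tame partition function is \emph{polynomial} if all $\Omega_{c;d}$, $c,d\ge0$, are $\hbar$-homogeneous of degree $0$ and $A$ is $\hbar$-homogeneous of degree~$1$.
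\end{definition}

\begin{example}[KdV]\label{ex:KdV}
Let $s=1$ and $Z=Z_{KdV}$. By the Witten--Kontsevich theorem~\cite{Wit,Kon}, $Z$ is a tau-function of the KdV hierarchy. We use two classical consequences, see~\cite{Dic} and~\cite[\S\S1--2]{BDY}. First, all $\Omega_{p;p'}$ are $\hbar$-homogeneous of degree $0$. Second, the Gelfand--Dickey polynomials $h_p$ satisfy $\delta h_p/\delta w=h_{p-1}$ for $p\geq0$.

These imply that $A=\d_x$. Indeed, write $A-\d_x=\sum_{k\geq0}C_k\d_x^{k+1}$. By~\eqref{eq:chain} and~\eqref{eq:flow}, $A(h_{p-1})=\d_pw$, and by definition $\d_xh_{p-1}=\d_pw$. Hence $\sum_kC_k\,\d_pw_k=0$ for all $p\geq0$. Since the $w_k$ are coordinates, all $C_k$ vanish.

For $Z_{KdV}^{\otimes s}$ both $\Omega$ and $A$ are diagonal in the Greek indices, with the entries just described. So $Z_{KdV}^{\otimes s}$ is polynomial.
\end{example}

\section{Deformation formulas}\label{sec:deformation}

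\subsection{The upper triangular flow}
Let $\r$ be upper triangular and polynomial in $z$. Consider a formal family $Z_\tau$ of tame partition functions with $\d_\tau Z_\tau=\hat\r Z_\tau$. All the constructions above apply over $\C[[\tau]]$, with the finiteness conditions imposed on the coefficient of each $\hbar^g\tau^n$. There are three derivatives in $\tau$. We write $\dot f$ for the one at fixed $t$, $\nabla^vf$ for the one at fixed $v$, and $\nabla^wf$ for the one at fixed $w$.

For $a=(\mu,i)$ and $b=(\nu,j)$ with $i,j\in\Z$, put $\rho^{ab}=(-1)^{i+1}\r_{i+j+1}^{\mu\nu}$, where $\r_\ell=0$ for $\ell\le0$. The symmetry of the $\r_\ell$ gives
\begin{equation}\label{eq:rho}
\rho^{ab}=\rho^{ba}=-\rho^{b+1,a-1}.
\end{equation}
By~\eqref{eq:r-hat}, the flow is
\begin{equation}\label{eq:Fdot}
\dot F=\frac12\sum_{a,b}\rho^{ab}\big(\phi_a\phi_b+\hbar\,\d_a\d_bF\big),
\end{equation}
where the terms with a negative index account for the first sum in~\eqref{eq:r-hat}.

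\subsection{A derivation that preserves the bracket}
Setting $\hbar=0$ in~\eqref{eq:Fdot} and applying $\d_x\d_{\mu,0}$, we get
\[
\dot v_\mu=\sum_{a,b}\rho^{ab}\,\d_x\big(\phi_a^{[0]}\,\d_{\mu,0}\phi_b^{[0]}\big).
\]
For $f\in\cQ$ the chain rule gives $\nabla^vf=\dot f-L_f(\dot v)$. By~\eqref{eq:flow0}, this reads
\begin{equation}\label{eq:nabla}
\nabla^vf=\dot f-\sum_{a,b}\rho^{ab}P(f,h_b^{[0]})(\phi_a^{[0]}).
\end{equation}
We define $D$ by the same formula, with the genus $0$ functions replaced by the full ones:
\begin{equation}\label{eq:D}
Df:=\dot f-\sum_{a,b}\rho^{ab}P(f,h_b)(\phi_a).
\end{equation}
Both sums converge as formal series. Indeed, the terms with $b<-1$ vanish, and the terms with $a=(\mu,-1-p)$, $p\geq2$, are divisible by $t_{\mu,p}$.

\begin{proposition}\label{prop:key}
Put $\bar h_b=\frac12(h_b+h_b^{[0]})$. Then
\[
D=\nabla^v-X_G,\qquad\text{where}\quad G=\sum_{a,b}\rho^{ab}\,\psi_a\,\bar h_b\in\cQ .
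\]
In particular, $D$ is a derivation of $\cQ$ that preserves the bracket, and $D\tau=1$.
\end{proposition}

\begin{proof}
Only $a\geq0$ and $b\geq-2$ contribute to $G$, so the sum is finite and $G\in\cQ$. Subtracting~\eqref{eq:D} from~\eqref{eq:nabla}, we get $\nabla^vf-Df=L_f(\d_xE)$ with
\[
E=\sum_{a,b}\rho^{ab}\Big(L^*_{h_b}(\phi_a)-L^*_{h_b^{[0]}}(\phi_a^{[0]})\Big).
\]
We must show that $E=\delta G/\delta v$. Put $\bar\phi_a=\frac12(\phi_a+\phi_a^{[0]})$, so that $\d_x\bar\phi_a=\bar h_{a-1}$. The expression $L^*_h(\phi)$ is bilinear in $h$ and $\phi$, and $h_b-h_b^{[0]}=\d_x\psi_{b+1}$. Therefore
\begin{align*}
E&=\sum_{a,b}\rho^{ab}\Big(L^*_{\bar h_b}(\psi_a)+L^*_{\d_x\psi_{b+1}}(\bar\phi_a)\Big)\\
&=\sum_{a,b}\rho^{ab}\Big(L^*_{\bar h_b}(\psi_a)-L^*_{\psi_{b+1}}(\bar h_{a-1})\Big)\\
&=\sum_{a,b}\rho^{ab}\Big(L^*_{\bar h_b}(\psi_a)+L^*_{\psi_a}(\bar h_b)\Big)
=\frac{\delta G}{\delta v}.
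\end{align*}
The second and the fourth equalities are the two rules~\eqref{eq:rules}. In the third we renamed $(b+1,a-1)$ as $(a,b)$ in the last term and used~\eqref{eq:rho}.

The derivation $\nabla^v$ commutes with $\d_x$ and with all $\d/\d v_{\mu,k}$, so it preserves the bracket. So does $X_G$, by Lemma~\ref{lem:jacobi}.
\end{proof}

\subsection{The formulas for $\Omega$ and for the bracket}
Fix $c,d\geq0$. By~\eqref{eq:flow}, the operator $P(\Omega_{c;d},h_b)$ has the term $\d_b\Omega_{c;d}$ of order zero. So there is a unique operator $B_{c,d,b}$ with
\begin{equation}\label{eq:B}
P(\Omega_{c;d},h_b)=\d_b\Omega_{c;d}+B_{c,d,b}\circ\d_x .
\end{equation}

\begin{proposition}\label{prop:formulas}
Put $Y_\alpha=Dw_\alpha=\sum_\beta D\Omega_{\alpha,0;\beta,0}$. Then
\begin{align}
D\Omega_{c;d}&=\sum_{a,b}\rho^{ab}\Big(\d_c\phi_a\,\d_d\phi_b+\frac\hbar2\d_a\d_b\Omega_{c;d}-B_{c,d,b}(h_{a-1})\Big),\label{eq:DOmega}\\
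DA^{\alpha\beta}&=P(Y_\alpha,w_\beta)+P(w_\alpha,Y_\beta),\label{eq:DA}\\
\nabla^w&=D-\sum_{\gamma,k}(\d_x^kY_\gamma)\frac{\d}{\d w_{\gamma,k}}.\label{eq:nabla-w}
\end{align}
The sum in~\eqref{eq:DOmega} is finite.
\end{proposition}

\begin{proof}
Applying $\d_c\d_d$ to~\eqref{eq:Fdot} gives
\[
\dot\Omega_{c;d}=\sum_{a,b}\rho^{ab}\Big(\phi_a\,\d_b\Omega_{c;d}+\d_c\phi_a\,\d_d\phi_b+\frac\hbar2\d_a\d_b\Omega_{c;d}\Big).
\]
By~\eqref{eq:B}, $P(\Omega_{c;d},h_b)(\phi_a)=\phi_a\,\d_b\Omega_{c;d}+B_{c,d,b}(h_{a-1})$. So the undifferentiated $\phi_a$ cancel in~\eqref{eq:D}, which gives~\eqref{eq:DOmega}. Each remaining term vanishes once $a$ or $b$ is sufficiently negative, so the sum is finite.

Equation~\eqref{eq:DA} holds because $D$ preserves the bracket. Equation~\eqref{eq:nabla-w} is the chain rule, since $D\tau=1$ and $Dw_{\gamma,k}=\d_x^kY_\gamma$.
\end{proof}

Together, \eqref{eq:DA} and~\eqref{eq:nabla-w} say that $\nabla^wA$ is, up to sign, the Lie derivative of $A$ along $Y$.

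\begin{remark}
As a check, take $s=1$, $\r=z$ and $Z_0=Z_{KdV}$. At $\tau=0$, the pairs $(a,b)=(0,0)$, $(-1,1)$, $(1,-1)$ contribute $-\frac{5\hbar}{12}w_{xx}$, $-\frac{\hbar}{12}w_{xx}$ and $0$ to $Y$. Hence $Y=-\frac\hbar2w_{xx}$ and $\nabla^wA=-\hbar\,\d_x^3$. By Mumford's formula this deformation inserts the class $-12\lambda_1$, and the answer agrees with the known bracket for linear Hodge integrals~\cite{Bur}, as recalled in~\cite[\S3]{BCMS}.
\end{remark}

\section{Polynomiality in the orbit}\label{sec:orbit}

\begin{proposition}\label{prop:upper}
Let $Z_\tau$ be a family as in Section~\ref{sec:deformation}. If $Z_0$ is polynomial, then $Z_\tau$ is polynomial to all orders in $\tau$.
\end{proposition}

\begin{proof}
Expand everything in $\tau$ in the coordinates $w$. Fix $n\geq1$, and say that an object \emph{has degree $m$} if it is $\hbar$-homogeneous of degree $m$ modulo $\tau^n$. Suppose that all $\Omega_{c;d}$ have degree $0$ and $A$ has degree $1$. For $n=1$ this is the hypothesis.

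The functions $h_b$ and $\d_c\phi_a$ are constants or finite sums of $\Omega$'s, so they have degree $0$. If $f$ has degree $m$, then $P(f,h_b)$ has degree $m+1$ by~\eqref{eq:chain}, and hence so does $\d_bf$ by~\eqref{eq:flow}. It follows that $\hbar\,\d_a\d_b\Omega_{c;d}$ and $B_{c,d,b}$ have degree $0$.

By~\eqref{eq:DOmega}, all $D\Omega_{c;d}$ and $Y_\alpha$ therefore have degree $0$. By~\eqref{eq:DA} and~\eqref{eq:chain}, $DA$ has degree $1$. By~\eqref{eq:nabla-w}, $\nabla^w\Omega_{c;d}$ has degree $0$ and $\nabla^wA$ has degree $1$. Their coefficients of $\tau^{n-1}$ are $n$ times the coefficients of $\tau^n$ in $\Omega_{c;d}$ and $A$. So the assumption holds modulo $\tau^{n+1}$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:lower}
If $Z$ is polynomial, then so is $e^{\hat\s}Z$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the substitution $f(q)\mapsto f(\tilde q)$ of (G2), and mark the objects attached to $e^{\hat\s}Z$ by a prime. We have
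\[
\d_{\alpha,p}\circ\sigma=\sigma\circ\Big(\d_{\alpha,p}+\sum_{\ell=1}^p\sum_\mu(S_\ell)_{\mu\alpha}\d_{\mu,p-\ell}\Big).
\]
So each $\Omega'_{c;d}$ is a constant plus a finite linear combination of the $\sigma\Omega_{a;b}$. Moreover $\sigma$ commutes with $\d_{\alpha,0}$ and $\d_x$. Hence $w'=\sigma w+\kappa$ and $v'=\sigma v+\kappa$ with the same constant vector $\kappa_\alpha=\d_x\d_{\alpha,0}W$.

Thus, in the coordinates $v$ and $w$, the substitution $\sigma$ just translates $v_{\alpha,0}$ and $w_{\alpha,0}$ by $\kappa_\alpha$, and $A'$ is the translate of $A$. Such a translation preserves tameness and $\hbar$-homogeneity.
\end{proof}

\begin{theorem}[Buryak--Posthuma--Shadrin]\label{thm:main}
For every partition function in the Givental orbit of $Z_{KdV}^{\otimes s}$, the following holds in the coordinates $w$.
\begin{enumerate}
\item The coefficient of $\hbar^g$ in each $\Omega_{\alpha,p;\beta,q}$ is a homogeneous polynomial of degree $2g$ in the $w_{\gamma,n}$, $1\le n\le 2g$.
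\item The Poisson operator has the form
\[
A^{\alpha\beta}=\sum_{g\geq0}\hbar^g\sum_{k=1}^{2g+1}A^{\alpha\beta}_{g,k}\,\d_x^k,
\]
where $A^{\alpha\beta}_{g,k}$ is a homogeneous polynomial of degree $2g+1-k$ in the same variables.\footnote{In the preprint version of~\cite{BPS1} this degree is printed as $2g-k$. The leading term $\delta^{\alpha\beta}\d_x$ shows that $2g+1-k$ is meant.}
\end{enumerate}
In particular, the equations, the Hamiltonians and the bracket of the hierarchy are differential polynomials in each order in $\hbar$.
\end{theorem}

\begin{proof}
Since $A$ has no term of order zero, the claim is that $e^{\hat\s}e^{\hat\r}Z_{KdV}^{\otimes s}$ is polynomial.

For a tame partition function, each Taylor coefficient of $\Omega_{c;d}$ or of $A$ in the coordinates $w$ is a universal polynomial in finitely many Taylor coefficients of $F$. This follows from~\eqref{eq:triangular} and, for $A$, from the fact that the coefficient of $\hbar^g$ in $L_{w_\alpha}$ has order at most $3g$. Next, $\hbar$-homogeneity requires the coefficient of each monomial in $\hbar$, $\d_x$ and the $w_{\alpha,0}$ to lie in a fixed finite-dimensional space of polynomials in the remaining variables. So polynomiality is a system of polynomial equations, each in finitely many Taylor coefficients of $F$.

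Suppose first that $\r$ is polynomial in $z$, and let $Z_\tau=e^{\tau\hat\r}Z_{KdV}^{\otimes s}$. By (G1) this is a tame family, and each of our equations, evaluated on it, is a polynomial in $\tau$. This polynomial vanishes to all orders at $\tau=0$ by Example~\ref{ex:KdV} and Proposition~\ref{prop:upper}. Hence it vanishes at $\tau=1$.

For an arbitrary $\r$, each equation involves only finitely many $\r_\ell$ by (G1), so it holds by the previous case. Thus $e^{\hat\r}Z_{KdV}^{\otimes s}$ is polynomial. If its coefficients are analytic in $t_0$ on a connected domain, then by~\eqref{eq:triangular} those of $\Omega_{c;d}$ and $A$ are analytic in the $w_{\alpha,0}$ on the same domain, and polynomiality holds there by analytic continuation. It remains to apply Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}\label{rem:general}
Proposition~\ref{prop:upper} and Lemma~\ref{lem:lower} allow any polynomial starting point. So the same proof applies to longer products of upper and lower triangular elements in any order, whenever they are defined through tame families with coefficients analytic in the parameter, or as coefficientwise limits of these.

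The components of the unit play no role either. For $\un=\sum_\alpha\theta_\alpha e_\alpha$ with all $\theta_\alpha\neq0$, one takes $\d_x=\sum_\alpha\theta_\alpha\d_{\alpha,0}$, replaces $\delta_{p,1}$ by $\theta_\alpha\delta_{p,1}$, and rescales the $\alpha$-th KdV factor by $t\mapsto t/\theta_\alpha$, $\hbar\mapsto\hbar/\theta_\alpha^2$. By Teleman's classification~\cite{Tel}, this covers every semi-simple cohomological field theory with a flat unit. It also covers the hierarchies of conformal semi-simple Frobenius manifolds, whose topological tau-functions are given by Givental's formula~\cite{DZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBL} T.~Bargheer, N.~Beisert, F.~Loebbert, \emph{Long-range deformations for integrable spin chains}, arXiv:0902.0956.

\bibitem{BDY} M.~Bertola, B.~Dubrovin, D.~Yang, \emph{Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$}, arXiv:1504.06452.

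\bibitem{BCMS} X.~Blot, G.~Carlet, D.~Makris, S.~Shadrin, \emph{Triple Hodge integrals and constant Poisson brackets for rank-one Dubrovin--Zhang hierarchies}, arXiv:2608.00462.

\bibitem{BLS1} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem{BLS2} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{Beyond descendants: integrable observables for cohomological field theories}, arXiv:2605.22236.

\bibitem{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, arXiv:2406.16632.

\bibitem{Bur} A.~Buryak, \emph{Dubrovin--Zhang hierarchy for the Hodge integrals}, Commun. Number Theory Phys. \textbf{9} (2015).

\bibitem{BPS1} A.~Buryak, H.~Posthuma, S.~Shadrin, \emph{A polynomial bracket for the Dubrovin--Zhang hierarchies}, J. Differential Geom. \textbf{92} (2012); arXiv:1009.5351.

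\bibitem{BPS2} A.~Buryak, H.~Posthuma, S.~Shadrin, \emph{On deformations of quasi-Miura transformations and the Dubrovin--Zhang bracket}, J. Geom. Phys. \textbf{62} (2012); arXiv:1104.2722.

\bibitem{BS} A.~Buryak, S.~Shadrin, \emph{Tautological relations and integrable systems}, arXiv:2210.07552.

\bibitem{Dic} L.~A.~Dickey, \emph{Soliton equations and Hamiltonian systems}, 2nd ed., World Scientific, 2003.

\bibitem{DW} R.~Dijkgraaf, E.~Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B \textbf{342} (1990).

\bibitem{DZ} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem{EX} T.~Eguchi, C.-S.~Xiong, \emph{Quantum cohomology at higher genus: topological recursion relations and Virasoro conditions}, Adv. Theor. Math. Phys. \textbf{2} (1998).

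\bibitem{FSZ} C.~Faber, S.~Shadrin, D.~Zvonkine, \emph{Tautological relations and the $r$-spin Witten conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).

\bibitem{Get} E.~Getzler, \emph{The jet-space of a Frobenius manifold and higher-genus Gromov--Witten invariants}, arXiv:math/0211338.

\bibitem{Giv} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001); arXiv:math/0108100.

\bibitem{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem{LWZ} S.-Q.~Liu, Z.~Wang, Y.~Zhang, \emph{Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds}, arXiv:2109.01846.

\bibitem{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{Wit} E.~Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry \textbf{1} (1991).

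\end{thebibliography}

\end{document}
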